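\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Bin}{Bin}
\DeclareMathOperator{\Ent}{Ent}

\title{Sharp threshold dimensions for exceptional rotations\\ of random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Addario-Berry, Bhamidi, Bubeck, Devroye, Lugosi, and Oliveira introduced a process of Erd\H{o}s--R\'enyi graphs indexed by the unit sphere of $\R^d$. They asked how large $d$ must be for some graph of the process to have an atypical clique number, chromatic number, or connectivity. Each property can deviate in two directions, which gives six threshold dimensions. We show that all six thresholds are sharp and find their leading constants. In particular, for $p=c\log n/n$ with $c<1$, connected graphs appear at $d\sim\frac23 n^{1-c}/\log\log n$, which confirms the conjectured exponent. Large cliques appear at dimension $\Theta(\log^2n)$, which corrects the order stated earlier.
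\end{abstract}

\section{Introduction}

Vapnik--Chervonenkis theory tells us how large a class of events can be before one of its members has an atypical empirical frequency. Addario-Berry, Bhamidi, Bubeck, Devroye, Lugosi, and Oliveira \cite{ABBDLO} posed the corresponding question for random graphs, in the following model. Attach an independent standard normal vector $X_e\in\R^d$ to each of the $N=\binom n2$ pairs $e$ of vertices in $[n]$. For $s\in S^{d-1}$ and $t\in\R$, put
\[
\Gamma(s,t)=\{e:\ip{X_e}{s}\ge t\},\qquad \Gamma(s)=\Gamma(s,0).
\]
For fixed $s$ this is a $G(n,p)$ graph with $p=1-\Phi(t)$, where $\Phi$ and $\varphi$ denote the normal distribution function and density. A direction $s$ whose graph lacks a typical property of $G(n,p)$ is an \emph{exceptional rotation}. Adding a coordinate only enlarges the family of graphs, so one asks for the dimension at which exceptional rotations first occur.

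Six such thresholds are bounded in \cite{ABBDLO}, and we know of no later improvement. Here we determine each of them up to a factor $1+o(1)$. In the table, $p=1/2$ in the first four rows and $p=c\log n/n$ in the last two. The typical clique and chromatic numbers are
\[
\omega=2\log_2n-2\log_2\log_2n+2\log_2e-1,\qquad \chi_0=\frac n{2\log_2n}.
\]
We write $h$ for the binary entropy in bits, $h^{-1}$ for its inverse with values in $[0,1/2]$, and
\[
\Lambda=\sqrt{\frac2\pi}+\frac{\sqrt\pi}2+\frac{\log(1+\sqrt2)}{\sqrt\pi}\approx2.181 .
\]
\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{l|l|l}
exceptional behavior & range given in \cite{ABBDLO} & threshold\\ \hline
$\cl<\omega-r$, $r>2$ & $n^2/\log^9n$ to $n^2$ & $\frac{(r-2)^2(\log2)^2}{8\Lambda^2}\,n^2/\log_2^2n$\\
$\cl\ge c\log_2n$, $c>2$ & $\log^2n/\log\log n$ (see Section \ref{sec:clique}) & $\frac{c^2}2h^{-1}(1-\frac2c)\log_2^2n$\\
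$\chi\le(1-\epsilon)\chi_0$ & $n/\log^3n$ to $n\log n$ & $\frac{h^{-1}(\epsilon)}{1-\epsilon}\,n\log_2n$\\
$\chi\ge(1+\epsilon)\chi_0$ & $n^2/\log^6n$ to $n^2/\log^2n$ & $\frac{(1+\epsilon)^2}{16}\,n^2/\log_2^2n$\\
connected, $c<1$ & $n^{1-c-o(1)}$ to $n\sqrt{\log n}$ & $\frac23\,n^{1-c}/\log\log n$\\
disconnected, $c>1$ & $1$ to $2$ times $(c-1)\frac{\log n}{\log\log n}$ & $2(c-1)\log n/\log\log n$
\end{tabular}
\end{center}
In the first row $\omega-r$ is an integer and $r$ is bounded. The fifth row proves the conjecture of \cite{ABBDLO} that $1-c$ is the right exponent.

For $p=1/2$ we often use the following form of the cell count of Schl\"afli and Wendel \cite{Wendel}. Write $\binom m{\le d}=\sum_{i\le d}\binom mi$. This is at most $(em/d)^d$, and at most $2^{mh(d/m)}$ when $d\le m/2$.

\begin{lemma}\label{lem:count}
Let $F$ be a set of $m\ge d$ pairs and $\cA$ a family of subsets of $F$. Then
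\[
\P\{\exists s:\Gamma(s)\cap F\in\cA\}\le2\binom m{\le d}\frac{|\cA|}{2^m},\qquad
\P\{\exists s:F\subset\Gamma(s)\}=\P\{\Bin(m-1,\tfrac12)<d\}.
\]
\end{lemma}

Indeed, the hyperplanes $X_e^\perp$, $e\in F$, almost surely cut out $2\binom{m-1}{\le d-1}$ open cells. Every $\Gamma(s)\cap F$ is the sign pattern of one of these cells, since ties can be broken by perturbing $s$. Multiplying the $X_e$ by independent random signs makes the pattern of each cell uniform.

\medskip\noindent{\bf Notation and Overview.}
Logarithms are natural unless a base is shown, and ``whp'' means with probability tending to one. Throughout, $\eta\in(0,1)$ is fixed, $n$ is large, $\kappa=\log^{-2}n$, and $C$ denotes constants independent of $n$. Graphs are identified with their edge sets. The \emph{value} of a pair $e$ in direction $s$ is $\ip{X_e}s$. By monotonicity, we may always take $d$ at the boundary of the range considered. The concentration inequalities used without comment can be found in \cite{BLM}.

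Sections \ref{sec:clique}, \ref{sec:chrom}, and \ref{sec:conn} treat the clique number, the chromatic number, and connectivity. The auxiliary lemmas are proved in the Appendix.

\section{Clique number}\label{sec:clique}

Let $p=1/2$ and let $\cl(s)$ be the clique number of $\Gamma(s)$. For fixed $s$ it equals $\omega+O(1)$ whp \cite{Matula}.

\begin{theorem}\label{thm:clique}
{\sc (clique number.)} Let $k=k(n)$ be integers such that $r=\omega-k$ stays in a compact subset of $(2,\infty)$, and let $c>2$. Put
\[
d_-=\frac{(r-2)^2(\log2)^2}{8\Lambda^2}\,\frac{n^2}{\log_2^2n},\qquad d_+=\frac{c^2}2\,h^{-1}\Big(1-\frac2c\Big)\log_2^2n .
\]
The following hold whp.
\begin{itemize}
\item[(i)] {\sc (subcritical; necessary.)} If $d\le(1-\eta)d_-$, then $\cl(s)\ge k$ for all $s$.
\item[(ii)] {\sc (subcritical; sufficient.)} If $d\ge(1+\eta)d_-$, then $\cl(s)<k$ for some $s$.
\item[(iii)] {\sc (supercritical; necessary.)} If $d\le(1-\eta)d_+$, then $\cl(s)<c\log_2n$ for all $s$.
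\item[(iv)] {\sc (supercritical; sufficient.)} If $d\ge(1+\eta)d_+$, then $\cl(s)\ge c\log_2n$ for some $s$.
\end{itemize}
\end{theorem}

Parts (i) and (ii) include the size $k=\lfloor\omega-3\rfloor$ used in the proof in \cite{ABBDLO}. We do not treat $r\le2$ or $r\to\infty$.

Part (iii) contradicts Theorem 2.1(iv) in the arXiv version of \cite{ABBDLO}, which states that $d=O(\log^2n/\log\log n)$ suffices. The second moment argument there bounds the probability that a pair is an edge in two directions at angle $\theta=o(1)$ by a constant below $1/2$. That probability is in fact $1/2-\theta/(2\pi)$.

The main step towards (i) says that, once the number of edges is controlled, destroying all $k$-cliques is very unlikely. Janson's inequality gives an exponent of order only $n^2/k^4$ here.

\begin{proposition}\label{prop:tail}
Let $k=\omega-O(1)$ and $0\le1/2-p=O(1/k)$. Suppose that $\binom nkp^{\binom k2}\ge n^{2+\gamma}$ for a fixed $\gamma\in(0,1/4)$. Then
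\[
\P\{G(n,\tfrac12)\text{ has at least $pN$ edges and no $k$-clique}\}\le\exp(-n^2\log^2k/k^2).
\]
\end{proposition}

The same critical count $n^2$ appears in the work of Griffiths and Mattos \cite{GM} on clique packings.

\begin{proof}[Proof of Theorem \ref{thm:clique}]
For bounded $x$, let $p_x=\frac12(1-x\log2/k)$. Stirling's formula gives
\begin{equation}\label{eq:px}
\binom nkp_x^{\binom k2}=n^{r-x+o(1)},\qquad\text{and}\qquad\Lambda\sqrt{d_-/N}\sim(r-2)\log2/k .
\end{equation}

For (i), take $x=(1-\eta/3)(r-2)$. By Lemma \ref{lem:edges}, whp every $\Gamma(s)$ has at least $p_xN$ edges. By \eqref{eq:px}, Proposition \ref{prop:tail} applies with $p=p_x$. Since $2\binom N{\le d}=\exp(O(n^2\log k/k^2))$, Lemma \ref{lem:count} gives the claim.

For (ii), first use only $\lceil(1+\eta/2)d_-\rceil$ coordinates. Let $s$ minimize $|\Gamma(s,-\kappa)|$, and select it after permuting the $N$ vectors uniformly at random. Then, given the multiset of values, these are assigned to the pairs uniformly at random. Take $x=(1+\eta/5)(r-2)$. By Lemma \ref{lem:edges} and $\kappa=o(1/k)$, whp $N/3\le|\Gamma(s,-\kappa)|\le p_xN$. The bound on the norm of a Gaussian matrix gives $\sum_e\ip{X_e}s^2\le4N$ whp.

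Given such a multiset, the expected number of $k$-cliques in $\Gamma(s,-\kappa)$ is at most $n^{2-\gamma}$ for some $\gamma>0$. Given also the graph, each edge has mean square value at most $12$. So the set $F$ of edges lying in $k$-cliques whp satisfies $\sum_{e\in F}(1+\ip{X_e}s^2)\le n^{2-\gamma/2}$. Apply Lemma \ref{lem:repair} to the remaining coordinates, with $b_e=-1-|\ip{X_e}s|$. The new direction $s'$ has $\Gamma(s')\subset\Gamma(s,-\kappa)\setminus F$, and this graph has no $k$-clique.

For (iii), let $a=\lceil c\log_2n\rceil$ and $m=\binom a2$. By Lemma \ref{lem:count}, the probability that some $\Gamma(s)$ has an $a$-clique is at most $2n^a2^{-m(1-h(d/m))}$. This tends to zero, because $n^a=2^{(2/c+o(1))m}$ and $\limsup h(d/m)<1-2/c$.

For (iv), choose $\delta<1/2$ with $1<\delta/h^{-1}(1-2/c)<1+\eta$, and apply Lemma \ref{lem:cones} with $g=1$. Let $Z$ count the $a$-cliques $F$ of $K_n$ for which $A_F$ occurs. Then
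\[
\frac{\E Z^2}{(\E Z)^2}\le1+\sum_{i=2}^a\Big(\frac{a^2}n\Big)^in^{(1-\zeta)(i-1)}\to1,
\]
so $Z>0$ whp.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:tail}]
Put $\ell=\lceil\log^2k\rceil$, $j=k-\ell$, $w=\lfloor n/\log^{20}n\rfloor$, and $M_i(u)=\binom uip^{\binom i2}$. Suppose that the family $\cA$ of graphs in the statement has probability at least $e^{-I}$, where $I=n^2\ell/k^2$. Let $G$ be uniform on $\cA$. We first show that $G$ has a well spread family of $j$-cliques, and then extend one of them by $\ell$ vertices.

We have $M_k(w)\ge n^{-O(\log k)}$ and $M_{i-1}(w)/M_i(w)=n^{1+o(1)}$ for $j<i\le k$. Hence $M_j(w)\ge n^{\ell/2}$. Concavity of $i\mapsto\log\binom wi$ gives
\[
\log M_i(w)\ge\tfrac ij\log M_j(w)+\tfrac12i(j-i)\log2 .
\]
The last term is $(1+o(1))\,i(1-i/j)\log n$, and $\min(i,j-i)\le2i(1-i/j)$. Therefore
\begin{equation}\label{eq:concave}
\frac{n^{o(\min(i,j-i))}}{M_i(w)}\le M_j(w)^{-i/j}\,(n^{-0.9i})^{1-i/j}\le n^{-0.9i}+\frac1{M_j(w)} .
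\end{equation}

\medskip\noindent\emph{Step 1: cliques in a small set.}
Take $W,q,G^*$ from Lemma \ref{lem:pin}, and let $\bar q$ be the average of the $q_e$. Whp the following four numbers are within $o(k^{-2})$ of each other: $\bar q$ and the edge densities of $G^*$, $G[W]$, and $G$. (For the last comparison, use exchangeability to regard $W$ as a random set.) So $\bar q\ge p-k^{-2}$ whp.

Let $S^+$ be a uniform subset of $W$ of size $j+\ell^2$. The sum $\sum_{e\subset S^+}(q_e-p)^2$ has mean $O(\ell)$. The variance of $\sum_{e\subset S^+}q_e$ given $q$ has mean $O(k^3I/n^2)=O(k\ell)$. Thus whp
\begin{equation}\label{eq:success}
\sum_{e\subset S^+}(q_e-p)^2\le\frac{\ell^2}{25},\qquad\sum_{e\subset S^+}(q_e-p)\ge-k^{0.6}.
\end{equation}
In that case at most $\ell^2$ pairs in $S^+$ have $q_e<1/4$, and we choose a $j$-set $S\subset S^+$ containing none of them. Whp $q$ is such that \eqref{eq:success} has conditional probability at least $1/2$. Let $\pi$ be the law of $S$ given $q$ and \eqref{eq:success}. In the notation of Lemma \ref{lem:pin}, $\pi(T)\le2\binom{j+\ell^2}i/\binom wi$ when $|T|=i$.

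Let $T\subset S$ with $|T|=i$. Apply Cauchy--Schwarz either to the pairs in $T$ or to the other pairs of $S^+$. This gives
\[
\sum_{e\subset T}(p-q_e)\le\min\Big\{\ell i,\ k^{0.6}+\ell\sqrt{2k(j-i+\ell^2)}\Big\}.
\]
For $q_e\ge1/4$ we have $\log(p/q_e)\le(p-q_e)/p+C(p-q_e)^2$. It follows that
\[
\prod_{e\subset T}q_e^{-1}\le p^{-\binom i2}\exp\big(k^{2/3}(1+\min(i,j-i))\big).
\]
Also $\binom ji\binom{j+\ell^2}i=n^{o(1+\min(i,j-i))}$. By \eqref{eq:concave}, the overlap sums of Lemma \ref{lem:pin} satisfy
\begin{equation}\label{eq:overlap}
O_i\le n^{o(1)}\big(n^{-0.9i}+1/M_j(w)\big).
\end{equation}
Moreover $O_2\le Ck^4/w^2$, since $q_e\ge1/4$ on the support of $\pi$. So $\sum_{i\ge2}O_i\le Ck^4/w^2$. By Lemma \ref{lem:pin}, whp the measure $\sigma^*$ gives mass $1+o(1)$ to the $j$-cliques of $G[W]$.

Discard the cliques containing a vertex $v$ with $\sigma^*(v)>6k/w$. Since $\pi(v)\le3k/w$, the discarded mass has conditional mean at most $(w/k)\sum_v\Var(\sigma^*(v)\mid q)=o(1)$, by \eqref{eq:moments}. Then normalize.

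For a measure $\sigma$, write $\Delta_i(\sigma)=\sum_{|T|=i}\sigma(T)^2$. Call a $w$-set \emph{good} if its $j$-cliques carry a probability measure $\sigma$ with
\begin{equation}\label{eq:good}
\max_v\sigma(v)\le\frac{Ck}w,\qquad\Delta_i(\sigma)\le n^{-0.85i}+\frac{n^{o(1)}k^{j-i}}{M_j(w)}\quad(1\le i\le j).
\end{equation}
Here $C$ and the $o(1)$ term are deterministic. For $i=1$ the second bound follows from the first. For $i\ge2$ it follows whp from \eqref{eq:moments}, \eqref{eq:overlap}, and Markov's inequality with a factor $k^2$. Hence $W$ is good whp.

\medskip\noindent\emph{Step 2: averaging.}
Split $[n]$ into fixed sets $U$ and $V$ with $|U|=\lceil n/\ell\rceil$. Let $\mathcal R$ be the event that at least half of the $w$-subsets of $V$ are good. By exchangeability $G\in\mathcal R$ whp. So, under the law of $G(n,1/2)$,
\begin{equation}\label{eq:AR}
\P(\cA)\le2\P(\cA\cap\mathcal R).
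\end{equation}
The event $\mathcal R$ depends only on the graph inside $V$. Fix such a graph, and let $\sigma$ be the average of the measures of the good sets. An $i$-set lies in at most a fraction $2(w/|V|)^i$ of these sets. Also $M_j(w)(|V|/w)^j=n^{o(1)}M_j(n)$. So Cauchy--Schwarz and \eqref{eq:good} give
\begin{equation}\label{eq:spread}
\max_v\sigma(v)\le\frac{Ck}n,\qquad\Delta_i(\sigma)\le n^{-0.85i}+\frac{n^{o(1)}k^{21(j-i)}}{M_j(n)}\quad(0\le i\le j).
\end{equation}

\medskip\noindent\emph{Step 3: extension.}
Draw $S$ from $\sigma$ and, independently, a uniform $\ell$-set $S'\subset U$. Let $D$ be the set of pairs in $S\cup S'$ that meet $S'$. If all pairs in $D$ are edges, there is a $k$-clique.

We apply Lemma \ref{lem:janson} to the pairs meeting $U$, with $p_1=1/2$ and $p_0=1/2-\ell^{-2}$. Here $R=|D|\le k\ell$, so $(p_1/p_0)^R=n^{o(1)}$. By \eqref{eq:spread}, $\theta\le Ck\ell^2/n^2$. Two copies of $D$ with $i$ common vertices in $V$ and $y$ in $U$ share $iy+\binom y2$ pairs. Hence
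\[
\Delta\le n^{o(1)}\sum_{y\ge1,\ i+y\ge3}\Delta_i(\sigma)\Big(\frac{\ell^3}n\Big)^yp^{-iy-\binom y2}.
\]
The first term of \eqref{eq:spread} contributes at most $\sum n^{-0.8(i+y)}\le n^{-2.3}$. For the second term, the summand is log-convex in $y\in[0,\ell]$. At $y=0$ it is at most $n^{O(\log k)-\ell/2}$. At $y=\ell$ it is at most
\[
\frac{n^{o(1)}(k^{21}p^\ell)^{j-i}}{M_j(n)\,n^\ell p^{j\ell+\binom\ell2}}\le\frac{n^{o(1)}}{M_k(n)} .
\]
Thus $\Delta\le n^{-2-\gamma+o(1)}$. Lemma \ref{lem:janson} now gives $\P(\cA\cap\mathcal R)\le\exp(-n^2/(Ck\ell^4))$. By \eqref{eq:AR}, this contradicts $\P(\cA)\ge e^{-I}$.
\end{proof}

\section{Chromatic number}\label{sec:chrom}

Again $p=1/2$, and $\chi(s)$ is the chromatic number of $\Gamma(s)$. For fixed $s$, whp $\chi(s)\sim\chi_0$ \cite{Bollobas}. An adversary needs to add order $n^2/\log^2n$ edges to raise it by a constant factor (Alon and Sudakov \cite{AS}), and to delete order $n\log n$ edges to lower it (Kang and McDiarmid \cite{KM}). The threshold dimensions turn out to have the same two orders.

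\begin{theorem}\label{thm:chrom}
{\sc (chromatic number.)} Let $\epsilon\in(0,1)$ and put
\[
d_-=\frac{h^{-1}(\epsilon)}{1-\epsilon}\,n\log_2n,\qquad d_+=\frac{(1+\epsilon)^2\chi_0^2}4 .
\]
The following hold whp.
\begin{itemize}
\item[(i)] {\sc (subcritical; necessary.)} If $d\le(1-\eta)d_-$, then $\chi(s)>(1-\epsilon)\chi_0$ for all $s$.
\item[(ii)] {\sc (subcritical; sufficient.)} If $d\ge(1+\eta)d_-$, then $\chi(s)\le(1-\epsilon)\chi_0$ for some $s$.
\item[(iii)] {\sc (supercritical; necessary.)} If $d\le(1-\eta)d_+$, then $\chi(s)<(1+\epsilon)\chi_0$ for all $s$.
\item[(iv)] {\sc (supercritical; sufficient.)} If $d\ge(1+\eta)d_+$, then $\chi(s)\ge(1+\epsilon)\chi_0$ for some $s$.
\end{itemize}
\end{theorem}

\begin{proof}[Proof of parts (i), (ii), and (iv)]
There are at most $n^n$ colorings with $\lfloor(1-\epsilon)\chi_0\rfloor$ colors. By convexity, each has at least $m$ monochromatic pairs, where $m\sim n\log_2n/(1-\epsilon)$. By Lemma \ref{lem:count}, (i) fails with probability at most $2n^n2^{-m(1-h(d/m))}$. This tends to zero, since $\limsup h(d/m)<\epsilon$.

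For (ii), choose $\delta<1/2$ with $1<\delta/h^{-1}(\epsilon)<1+\eta$. Put $a=\lceil2(1+\gamma)\log_2n/(1-\epsilon)\rceil$ and $g=\lfloor n/a\rfloor$. Lemma \ref{lem:cones} applies if $\gamma>0$ is small. Let $F,F'$ be independent uniform partitions of $[ga]$ into $a$-cliques.

There are at most $(na)^i/i!$ forests with $i$ edges in $F$. Each lies in $F'$ with probability at most $a^i/i!$. To see this, place the vertices one at a time, each after its parent. A non-root joins the class of its parent with probability at most $a$ divided by the number of free positions, and these numbers are distinct. Hence, with $x=n^{1-\zeta}$,
\[
\E\,x^{\rk(F\cap F')}\le\sum_{i\ge0}\frac{(na^2x)^i}{i!^2}\le\exp(2a\sqrt{nx})\le\exp(n^{1-\zeta/3}).
\]
By the second moment method, some $A_F$ occurs with probability at least $\exp(-n^{1-\zeta/3})$. On this event, perturbing $s$ and reversing its sign turns the $g$ cliques into independent sets. So $Y=\min_s\chi(s)$ is at most $g+a$.

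Changing the vectors at one vertex changes $Y$ by at most one. As in Shamir and Spencer \cite{SS}, the bounded differences inequality gives $\E Y\le g+a+n^{1-\zeta/6}$, and $Y\le\E Y+n^{2/3}$ whp. This proves (ii).

For (iv), let $a=\lceil(1+\epsilon)\chi_0\rceil$. Then $d\ge(1+\eta-o(1))\binom a2/2$. By the second statement of Lemma \ref{lem:count}, whp $[a]$ is a clique in some $\Gamma(s)$.
\end{proof}

Part (iii) follows from the next proposition and monotonicity in $d$. It says that no structure raises the chromatic number more cheaply than a clique does.

\begin{proposition}
Suppose that $\chi_0^2/4\le d=O(\chi_0^2)$, and fix $\gamma\in(0,1/2)$. Whp, $\chi(s)\le(2+8\gamma)\sqrt d$ for all $s$.
\end{proposition}

\begin{proof}
Let $\cF_M$ consist of the unions of complete bipartite graphs between parts of a partition of $[n]$ into at most $M$ parts. There are constants $K,\beta>0$, depending on $\gamma$, such that for any fixed $M,b$ the following hold whp for all $G=\Gamma(s)$ simultaneously.
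\begin{itemize}
\item[(a)] Every set of $x\sqrt d$ vertices with $x\ge K$ contains an independent set of size at least $\min\{x^{3/2},(2-\gamma)\log_2n\}$.
\item[(b)] No $F\in\cF_M$ with $|F|\ge(2+\gamma)d$ has $|F\cap G|\ge(1-\beta)|F|$.
\item[(c)] Let $|Y|\ge n/\log^{1/5}n$. Among any $\lceil\gamma\sqrt d\rceil$ disjoint sets outside $Y$, each of size at most $b$, one has at least $2^{-b-1}|Y|$ common non-neighbors in $Y$.
\end{itemize}
Each follows from Lemma \ref{lem:count} and a union bound over $n^{O(n)}=e^{o(d)}$ choices. For (a), Lemma \ref{lem:turan} bounds the failure probability of one set by $2(ex^2)^d\exp(-d\sqrt x/C)$, which suffices for large $K$. For (b), the bound is $2\cdot2^{-|F|(1-h(\beta)-h(1/(2+\gamma)))}$, which suffices for small $\beta$. For (c), Chernoff's bound gives $2\binom N{\le d}\exp(-|Y|\sqrt d/C)$, and $|Y|\sqrt d\gg d\log\log n$.

Consider a set of at most $n/\log^{1/5}n$ vertices. Remove independent sets greedily, using (a), until at most $K\sqrt d$ vertices remain. Summing over dyadic ranges of $x$ shows that this takes $O(\sqrt{d/K})+o(\sqrt d)$ steps. We take $K$ so large that this is at most $\gamma\sqrt d$.

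Call a set \emph{hard} if it has at most $K\sqrt d$ vertices and needs more than $2\gamma\sqrt d$ colors. By Lemma \ref{lem:reg} with $\alpha=\gamma/K$, a hard set contains some $F\in\cF_M$ with $|F|\ge\gamma^2d/2$ and $|F\cap G|\ge(1-\beta)|F|$. So (b), applied to $\cF_{JM+1}$, shows that there are no $J=\lceil6/\gamma^2\rceil$ disjoint hard sets. Hence some set $V_0$ of $\lfloor JK\sqrt d\rfloor$ vertices meets every hard set.

By Lemma \ref{lem:reg} with $\alpha=\gamma/(JK)$, and by (b), the set $V_0$ has a proper coloring with at most $(2+2\gamma)\sqrt d$ classes, all of bounded size $b$. Add empty classes to bring their number to $\lceil(2+4\gamma)\sqrt d\rceil$.

Let $Y$ be the set of uncolored vertices. Suppose that $|Y|\ge n/\log^{1/5}n$ and that at least $\gamma\sqrt d$ classes have not yet been enlarged. By (c) and then (a), one of these classes can be enlarged by at least $(2-\gamma)\log_2n$ vertices of $Y$. Repeat this step. Since $(2+3\gamma)\sqrt d\,(2-\gamma)\log_2n>n$, the process ends with $|Y|<n/\log^{1/5}n$.

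Now $\gamma\sqrt d$ new colors cover all but $K\sqrt d$ vertices of $Y$. The remaining set is disjoint from $V_0$, so it is not hard, and $2\gamma\sqrt d$ further colors suffice.
\end{proof}

\section{Connectivity}\label{sec:conn}

Here $p=c\log n/n$ and $t=\Phi^{-1}(1-p)$, so that $t\sim\sqrt{2\log n}$ and $\varphi(t)\sim pt$. For $c<1$ there are typically about $\lambda=n^{1-c}$ isolated vertices, and none with probability about $e^{-\lambda}$. A rotation by an angle of order $(\log n)^{-3/2}$ renews the isolated vertices. The sphere therefore offers about $(\log n)^{3d/2}$ attempts, which explains the first constant below.

\begin{theorem}\label{thm:conn}
{\sc (connectivity.)} Fix $c>0$ and put
\[
d_-=\frac{2n^{1-c}}{3\log\log n},\qquad d_+=\frac{2(c-1)\log n}{\log\log n}.
\]
The following hold whp.
\begin{itemize}
\item[(i)] {\sc (subcritical; necessary.)} If $c<1$ and $d\le(1-\eta)d_-$, every $\Gamma(s,t)$ has an isolated vertex.
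\item[(ii)] {\sc (subcritical; sufficient.)} If $c<1$ and $d\ge(1+\eta)d_-$, some $\Gamma(s,t)$ is connected.
\item[(iii)] {\sc (supercritical; necessary.)} If $c>1$ and $d\le(1-\eta)d_+$, every $\Gamma(s,t)$ is connected.
\item[(iv)] {\sc (supercritical; sufficient.)} If $c>1$ and $d\ge(1+\eta)d_+$, some $\Gamma(s,t)$ is disconnected.
\end{itemize}
\end{theorem}

Part (iv) is Theorem 4.1(iv) of \cite{ABBDLO}, and we include a short proof for completeness. We use Plackett's formula \cite{Plackett}: if $s$ and $s'$ make an angle $\theta$, then
\begin{equation}\label{eq:plackett}
\P\{\ip{X_e}s\ge t>\ip{X_e}{s'}\}=\frac1{2\pi}\int_0^\theta\exp\Big(-\frac{t^2}{1+\cos\phi}\Big)d\phi .
\end{equation}
We also use that a spherical cap of angular radius $\theta$ has normalized measure at most $\theta^{d-1}$.

\subsubsection*{Proof of Theorem \ref{thm:conn}, part (i).}
Let $\rho=(\log n)^{-3/2-\gamma}$. For small $\gamma>0$, the sphere has a $\rho$-net of size at most $(4/\rho)^d\le e^{(1-\eta/2)\lambda}$. Fix a net point $s_0$, and let $y=\lfloor\gamma\lambda\rfloor$. Apply Lemma \ref{lem:iso} with $a=1-\eta/8$, together with Markov's inequality. For small $\gamma$, the graph $\Gamma(s_0,t)$ has fewer than $2y$ isolated vertices with probability at most $e^{-(1-\eta/4)\lambda}$.

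Otherwise, condition on $\Gamma(s_0,t)$ and fix $2y$ of its isolated vertices. Write $X_e=g_es_0+Y_e$ with $Y_e\perp s_0$. Suppose that $\|s-s_0\|\le\rho$ and that $\Gamma(s,t)$ has no isolated vertex. Then it contains a set $F$ of $y$ edges assigned to distinct endpoints among the fixed vertices. The component of $s$ orthogonal to $s_0$ has norm at most $\rho$, so
\begin{equation}\label{eq:move}
\Big\|\sum_{e\in F}Y_e\Big\|\ge\frac1\rho\sum_{e\in F}(t-g_e^+).
\end{equation}
For a fixed $F$, Gaussian concentration gives $\E\exp\|\sum_FY_e\|\le e^{\sqrt{yd}+y/2}\le e^{2y}$. Also
\[
\E\big[e^{-(t-g_e^+)/\rho}\,\big|\,g_e<t\big]\le2\varphi(t)\int_0^te^{tx-x/\rho}dx+2e^{-t/\rho}\le C\rho\varphi(t).
\]
There are at most $4^yn^y$ choices of $F$. By Markov's inequality, \eqref{eq:move} holds for one of them with probability at most
\[
(Cn\rho\varphi(t))^y\le(C\log^{-\gamma}n)^y\le e^{-\lambda}.
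\]
A union bound over the net finishes the proof. \qed

\subsubsection*{Proof of Theorem \ref{thm:conn}, part (ii).}
We first use only $d_1=\lceil(1+\eta/2)d_-\rceil$ coordinates. Let $t'=t+3\kappa$ and $p'=1-\Phi(t')$. Then $np'=np-o(1)$, so $\lambda'=n(1-p')^{n-1}\sim\lambda$. Let $A_s$ be the event that $\Gamma(s,t')$ has no isolated vertex. By Harris's inequality,
\[
P_1:=\P(A_s)\ge\exp(-\lambda'-\lambda'^2/n).
\]
Let $P_2(\theta)=\P(A_s\cap A_{s'})$ for two directions at angle $\theta$. Since $A_s$ is increasing in the values, Gaussian interpolation shows that $P_2$ is nonincreasing.

Take $\theta=(\log n)^{-3/2+\gamma}$, with $\gamma>0$ so small that $\theta^{d_1-1}\le P_1$. Let $(1-p')q_1$ be the probability in \eqref{eq:plackett} at level $t'$, so that $nq_1\asymp\log^\gamma n$. Define $q_0$ by $(1-q_0)(1-q_1)=1-p'$. The two graphs at angle $\theta$ are then distributed as $G_0\cup G_1$ and $G_0\cup G_2$, where $G_0\sim G(n,q_0)$ and $G_1,G_2\sim G(n,q_1)$ are independent.

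Let $J$ be the set of isolated vertices of $G_0$. Put $b=(1-q_1)^{n-1}\le\exp(-\log^\gamma n/C)$ and $\delta=n^{-c/5}$. Apply Lemma \ref{lem:iso} to $G_1$ and $G_2$ with $a=1$, and then to $G_0$:
\[
P_2(\theta)\le\E e^{-2b(1-\delta)|J|}+3e^{-n^{1-c/2}}\le e^{-2\lambda'(1-2\delta-b)}+4e^{-n^{1-c/2}}\le P_1^2\exp(\lambda/\log^{20}n).
\]

Next we count components given $A_s$. By Harris's inequality, deleting $i\le n/10$ vertices increases the probability of having no isolated vertex by a factor of at most $2^i$. So the conditional expected number of components is at most
\[
10+\sum_{2\le i\le n/10}\binom nii^{i-2}p'^{\,i-1}(1-p')^{i(n-i)}2^i\le10+2n^{1-1.6c}.
\]
Let $V$ be the normalized measure of the set of $s$ for which $A_s$ holds and the number of components is at most twice this bound. Then $\E V\ge P_1/2$ and $\E V^2\le P_2(\theta)+\theta^{d_1-1}P_1$. Hence
\[
\P\{V>0\}\ge\tfrac18\exp(-\lambda/\log^{20}n).
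\]

By Gaussian isoperimetry, whp the matrix $(X_e)$ is within Frobenius distance $\sqrt\lambda/\log^9n$ of a matrix for which $V>0$. Take a corresponding direction $s$. At most $\lambda/\log^{14}n$ of its values differ by more than $\kappa$ between the two matrices. Therefore $\Gamma(s,t+2\kappa)$ has at most $2\lambda/\log^{14}n$ components.

Since $d_1=o(n)$, Lemma \ref{lem:count} and a union bound over cuts show that whp every $\Gamma(s,0)$ is connected. So we can join the components by a set $F$ of at most $2\lambda/\log^{14}n$ pairs with nonnegative values. Apply Lemma \ref{lem:repair} to the remaining coordinates, with $b_e=t+1$. We obtain a vector of norm $1+O(\log^{-6}n)$ whose inner product with $X_e$ is at least $t+\kappa$ for all edges $e$ of a connected graph. After normalization these inner products still exceed $t$. \qed

\subsubsection*{Proof of Theorem \ref{thm:conn}, part (iii).}
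Fix a small $\gamma>0$ with $(1-\gamma)c>1$. By Lemma \ref{lem:facets}, a given cut with $m$ pairs is empty in some $\Gamma(s,t)$ with probability at most
\[
(Ct)^d\,\P\{\Bin(m,p)<d\}\le(Ct/\gamma)^de^{-(1-\gamma)mp}.
\]
We have $(Ct/\gamma)^d\le n^{(1-\eta)(c-1)+o(1)}$ and
\[
\sum_{1\le i\le n/2}\binom nie^{-(1-\gamma)pi(n-i)}=O(n^{1-(1-\gamma)c}).
\]
The product tends to zero when $\gamma c<\eta(c-1)$. \qed

\subsubsection*{Proof of Theorem \ref{thm:conn}, part (iv).}
Fix a set $U$ of $\lceil n/\log^2n\rceil$ vertices. For $v\in U$, let $V_v$ be the measure of the set of $s$ for which $v$ has no neighbor outside $U$. Then $\E V_v=n^{-c+o(1)}$.

Let $\theta=(\log n)^{-1/2+\gamma}$. The right side of \eqref{eq:plackett} equals $p-p^2$ at angle $\pi/2$, and $1/(1+\cos\phi)\ge1/2+\phi^2/8$. So a pair is an edge in two directions at angle at least $\theta$ with probability $o(p)$. Hence
\[
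\E V_v^2\le\theta^{d-1}\E V_v+n^{o(1)}(\E V_v)^2 .
\]
For small $\gamma$ this gives $\P\{V_v>0\}\ge n^{-1+\gamma}$. The $V_v$ are independent, so whp some $v$ and $s$ work. With conditional probability $(1-p)^{|U|-1}\to1$, the vertex $v$ has no neighbor in $U$ either. \qed

\section{Appendix}

We collect three geometric lemmas, the asymptotics of the smallest number of edges, and several facts about $G(n,p)$.

\subsection{Cones, perturbations, and facets}

Write $\rk(T)$ for the number of edges in a spanning forest of a graph $T$. The next lemma refines the sign-flipping method of Wendel \cite{Wendel} and of Cover and Efron \cite{CE} into a second moment bound.

\begin{lemma}\label{lem:cones}
Fix $\delta\in(0,1/2)$. Suppose that $a\to\infty$, that $\limsup(1-h(\delta))a/\log_2n<2$, and that $d>\delta g\binom a2$. There is $\zeta>0$ with the following property. To every union $F$ of $g$ vertex-disjoint $a$-cliques in $K_n$ one can attach an event $A_F\subset\{\exists s:F\subset\Gamma(s)\}$, whose probability $P>0$ does not depend on $F$, such that
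\[
\P(A_F\cap A_{F'})\le P^2n^{(1-\zeta)\rk(F\cap F')}.
\]
\end{lemma}

\begin{proof}
Fix a unit vector $u$. For $B\subset F$ with $|B|<d$, let $x_B=u+\sum_{e\in B}\alpha_eX_e$ be the projection of $u$ on the orthogonal complement of $\{X_e:e\in B\}$. Almost surely $x_B\ne0$. Let $A(B)$ be the event that $\alpha_e>0$ for all $e\in B$ and $\ip{X_e}{x_B}>0$ for all $e\in F\setminus B$. Changing the sign of one $X_e$ preserves $x_B$ and reverses exactly one of these conditions. So $\P(A(B))=2^{-|F|}$.

On $A(B)$, the optimality conditions for projection on a cone show that, for any $T\subset F$, the vector $x_B$ is the nearest point to $u$ in
\[
\{x:\ip{X_e}x\ge0\text{ for }e\in T,\ \ \ip{X_e}x=0\text{ for }e\in B\setminus T\}.
\]
Moreover $B\cap T$ is the set of $e\in T$ with $\ip{X_e}{x_B}=0$. Taking $T=F$ shows that the events $A(B)$ are disjoint. For general $T$, condition on $X_T=(X_e)_{e\in T}$ and on the other vectors up to sign. Then $B\setminus T$ determines the only possible $B$, and at most one choice of the remaining signs works. Hence, for any $B'\subset F\setminus T$,
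\begin{equation}\label{eq:signs}
\sum_{B:\,B\setminus T=B'}\P(A(B)\mid X_T)\le2^{-|F\setminus T|}.
\end{equation}

Fix a small $\gamma>0$, and put $m=\binom a2$ and $b=\lfloor\delta m\rfloor$. Call a set of $b$ edges of an $a$-clique \emph{balanced} if it contains a fraction between $\delta-\gamma$ and $\delta+\gamma$ of the edges of every subclique with at least $\gamma a$ vertices. By the hypergeometric tail bound, the unbalanced sets form a fraction at most $2^ae^{-a^2/C}\le1/2$. Let $\cB$ be the family of $B\subset F$ that are balanced in each of the $g$ cliques, and put $A_F=\bigcup_{B\in\cB}A(B)$. Then $P=|\cB|2^{-|F|}$.

The events $A_F$ and $A_{F'}$ are independent given $X_T$, where $T=F\cap F'$. So \eqref{eq:signs} gives
\[
\frac{\P(A_F\cap A_{F'})}{P^2}\le2^{|T|}\,\frac{|\{B\setminus T:B\in\cB\}|}{|\cB|}.
\]
The last fraction factors over the cliques of $F$. The graph $T$ is a disjoint union of cliques, and we call those with at least $\gamma a$ vertices large. Consider a clique of $F$ in which the large cliques of $T$ have $y$ edges in total. Its factor is at most $1$ if $y=0$. Otherwise it is at most
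\[
2\sum_{|i-\delta y|\le\gamma y}\binom{m-y}{b-i}\Big/\binom mb\le2\sum_{|i-\delta y|\le\gamma y}\binom yi^{-1}\le2^{-yh(\delta-2\gamma)}.
\]
Thus a clique of $T$ on $i$ vertices contributes at most $2^{(1-h(\delta-2\gamma))a(i-1)/2}$ if it is large, and at most $2^{\gamma a(i-1)/2}$ otherwise. For small $\gamma$ and $\zeta$, both are at most $n^{(1-\zeta)(i-1)}$.
\end{proof}

\begin{lemma}\label{lem:repair}
Let $Y_e\in\R^{d'}$ be unused coordinates of the $X_e$, with $d'\to\infty$. Let a set $F$ of pairs and numbers $(b_e)_{e\in F}$ be independent of them, with $\sum_{e\in F}(1+b_e^2)\le d'/\log^6n$. Whp there is $z\in\R^{d'}$ with $\|z\|\le2/\log^3n$ such that $\ip{Y_e}z=b_e$ for $e\in F$ and $|\ip{Y_e}z|\le\kappa$ for $e\notin F$.
\end{lemma}

\begin{proof}
Since $|F|=o(d')$, whp the matrix $(Y_e)_{e\in F}$ has least singular value at least $\sqrt{d'}/2$. Let $z$ be the solution of least norm. Given $z$, the other inner products are normal with variance $\|z\|^2$. Whp they are all at most $3\|z\|\sqrt{\log n}\le\kappa$ in absolute value.
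\end{proof}

The following lemma uses the facet count of R\'enyi and Sulanke \cite{RS}.

\begin{lemma}\label{lem:facets}
Let $t\ge1$ and $p=1-\Phi(t)$. For independent standard normal vectors $X_1,\dots,X_m\in\R^d$ with $m>d\ge2$,
\[
\P\{\exists s\in S^{d-1}:\max_i\ip{X_i}s<t\}\le(Ct)^d\,\P\{\Bin(m,p)<d\}.
\]
\end{lemma}

\begin{proof}
On this event $ts$ lies outside the convex hull of the points. So some facet has signed distance less than $t$ from the origin. The hyperplane through $d$ of the points, with a random orientation, has offset distributed as $N(0,1/d)$. The expected number of such facets is therefore
\[
2\binom md\int_{-\infty}^t\sqrt d\,\varphi(\sqrt d\,x)\Phi(x)^{m-d}dx .
\]
Substitute $u=1-\Phi(x)$, and note that $e^{-x^2/2}\le Ctu$ for $x\le t$. The expectation is at most
\[
2\sqrt d\,(Ct)^{d-1}\binom md\int_p^1u^{d-1}(1-u)^{m-d}du=\frac2{\sqrt d}(Ct)^{d-1}\,\P\{\Bin(m,p)<d\}.\qedhere
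\]
\end{proof}

\subsection{The smallest number of edges}

Abbara, Aubin, Krzakala, and Zdeborov\'a \cite{AAKZ} related uniform deviations over half spaces to ground states of spin glasses, using the replica method. For $1\ll d\ll N$ the constant can be found rigorously.

\begin{lemma}\label{lem:edges}
If $d\to\infty$, $d=o(N)$, and $\tau\to0$, then
\[
\min_s|\Gamma(s,\tau)|=N(1-\Phi(\tau))-(\Lambda/2+o_{\P}(1))\sqrt{dN}.
\]
\end{lemma}

\begin{proof}
Put $Y_e(s)=2(1-\Phi(\tau)-\one\{\ip{X_e}s\ge\tau\})$ and $Y=N^{-1/2}\sum_eY_e$. By bounded differences, it suffices to prove that $\E\sup Y\sim\Lambda\sqrt d$. The covariance of $Y_e$ is $\xi(\ip s{s'})+O(|\tau|)$, where $\xi(q)=\frac2\pi\arcsin q$. Let $H$ be the centered Gaussian process on the sphere with covariance $\xi(\ip s{s'})$.

Fix a small $\rho>0$ and a $\rho$-net of size at most $(4/\rho)^d$. Restricting to the net changes $\E\sup H$ by $O(\sqrt{d\rho\log(1/\rho)})$, by Dudley's bound. The same is true of $\E\sup Y$, by the local maximal inequality for VC classes \cite[Chapter 13]{BLM}. Indeed, differences of half spaces with normals at distance at most $\rho$ form a class of VC dimension $O(d)$ and have probability $O(\rho)$.

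On the net, replace the maximum by $\beta^{-1}\log\sum_se^{\beta Y(s)}$ with $\beta=B\sqrt d$, and do likewise for $H$. The error is at most $\sqrt d\log(4/\rho)/B$. Following Lindeberg's method \cite{Chatterjee}, replace the $Y_e$ one at a time by independent copies of $H$. For any probability measure $\mu$ on the net and any centered process $Z$ with uniformly sub-Gaussian marginals,
\[
\E\log\int e^{xZ}d\mu=\frac{x^2}2\Big(\int\E Z(s)^2d\mu-\iint\E Z(s)Z(s')\,d\mu\,d\mu\Big)+O(x^3)\qquad(x\to0).
\]
With $x=\beta/\sqrt N$, the total replacement error is $O(\beta(|\tau|+x))=o(\sqrt d)$. Letting $B\to\infty$ and then $\rho\to0$ gives $\E\sup Y=\E\sup H+o(\sqrt d)$.

Let $\xi_m$ be the Taylor polynomial of $\xi$ of degree $m$. All its coefficients are nonnegative, and $H$ is the sum of independent processes with covariances $\xi_m$ and $\xi-\xi_m$. The same net argument shows that the second has expected supremum at most $\epsilon_m\sqrt d$, where $\epsilon_m\to0$. The first is a spherical mixed $p$-spin Hamiltonian. By rotation invariance, its linear term acts as an external field of strength $\sqrt{\xi_m'(0)}$. By Chen and Sen \cite[Theorem 1]{CS}, its expected supremum divided by $\sqrt d$ converges to
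\[
\Lambda_m=\inf_\psi\frac12\Big(\xi_m'(0)\psi(0)+\int_0^1\big(\xi_m''\psi+1/\psi\big)dq\Big),
\]
where $\psi$ ranges over the positive, continuous, concave, nonincreasing functions on $[0,1]$.

Put $q_0=1/\sqrt2$ and $f=(\xi'')^{-1/2}$. We have $\xi'(q)\ge4q/\pi$, with equality at $q_0$, and $\xi''(q_0)=4/\pi$. Also $f''/f=\frac34\big(q^{-2}-q^2(1-q^2)^{-2}\big)\le0$ on $[q_0,1)$. So $\psi(q)=f(\max(q,q_0))+\epsilon$ is admissible. Letting $\epsilon\to0$ and using $\xi_m''\le\xi''$, we get
\[
\Lambda_m\le\frac{2q_0}{\sqrt\pi}+\int_{q_0}^1\sqrt{\xi''}=\sqrt{\frac2\pi}\Big(1+\int_{\pi/4}^{\pi/2}\sqrt{\tan\phi}\,d\phi\Big)=\Lambda .
\]
Conversely, as $m\to\infty$ we have $\xi_m'\ge(1-o(1))4q/\pi$ on $[0,q_0]$. Since $\psi$ is nonincreasing, integration by parts gives
\[
\xi_m'(0)\psi(0)+\int_0^{q_0}\xi_m''\psi\ge(1-o(1))\frac4\pi\int_0^{q_0}\psi .
\]
Now apply the arithmetic--geometric mean inequality pointwise, on $[0,q_0]$ and on $[q_0,1]$. By monotone convergence, $\liminf\Lambda_m\ge\Lambda$.
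\end{proof}

\subsection{Random graph lemmas}

The first lemma is a vertex version of the pinning argument of Montanari \cite{Montanari} and of Raghavendra and Tan \cite{RT}. Kozma and Samotij \cite{KS} used related entropy arguments for lower tails of fixed subgraphs. For a measure $\sigma$ on $j$-sets, we write $\sigma(T)=\sum_{S\supset T}\sigma(S)$.

\begin{lemma}\label{lem:pin}
Let $\cA$ be an isomorphism-invariant family with $\P\{G(n,\frac12)\in\cA\}\ge e^{-I}$. Let $G$ be uniform on $\cA$, and let $w=\lfloor n/\log^{20}n\rfloor$. There are a $w$-set $W$, a random vector $q=(q_e)_{e\subset W}$, and a random graph $G^*$ on $W$, coupled with $G$, such that the edges of $G^*$ are independent with probabilities $q_e$ given $q$, and
\[
\E(q_e-\tfrac12)^2\le CI/n^2,\qquad\E|G[W]\triangle G^*|\le Cw^2/\log^{10}n .
\]
Further, let $j=O(\log n)$. Let $\pi$ be a probability measure, determined by $q$, on $j$-subsets of $W$ all of whose pairs have $q_e>0$. Put
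\[
\sigma^*(S)=\pi(S)\prod_{e\subset S}\frac{\one\{e\in G^*\}}{q_e},\qquad O_i=\sum_{|S\cap S'|=i}\pi(S)\pi(S')\prod_{e\subset S\cap S'}q_e^{-1}.
\]
Given $q$, we have $\E\sigma^*(T)=\pi(T)$ and
\begin{equation}\label{eq:moments}
\sum_{|T|=i}\E\sigma^*(T)^2=\sum_{y\ge i}\binom yiO_y,\qquad\sum_{|T|=i}\Var\sigma^*(T)\le\sum_{y\ge2}\binom yiO_y .
\end{equation}
Finally, outside an event of probability $o(1)$, if $\sum_{i\ge2}O_i\le C\log^4n/w^2$ then $\sigma^*$ gives mass $1+o(1)$ to the $j$-cliques of $G[W]$.
\end{lemma}

\begin{proof}
Let $\mathcal G_a$ be generated by the states of the pairs meeting $[a]$. For $e$ disjoint from $[a]$, let $u_a$ be the conditional entropy, in nats, of $\one\{e\in G\}$ given $\mathcal G_a$. It does not depend on $e$, is nonincreasing in $a$, and lies in $[0,\log2]$. So some $a\le n/2$ has $u_a-u_{a+w}\le Cw/n$. Put $W=\{a+1,\dots,a+w\}$ and $q_e=\P\{e\in G\mid\mathcal G_a\}$.

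Subadditivity of entropy gives $I\ge N\log2-\Ent(G)\ge\binom{n-a}2(\log2-u_a)$. Pinsker's inequality yields the first bound.

Every pair in $W$ other than $e$ meets $W\setminus e$. So the chain rule and exchangeability give $\Ent(G[W]\mid\mathcal G_a)\ge\binom w2u_{a+w}$. Hence the relative entropy of the conditional law of $G[W]$, with respect to the product of its marginals, has mean at most $Cw^3/n$. Marton's inequality \cite[Chapter 8]{BLM} states that a law on $\{0,1\}^m$ at relative entropy $D$ from a product law can be coupled to it with mean Hamming distance at most $\sqrt{mD/2}$. This gives the second bound.

The formulas \eqref{eq:moments} follow by expanding the squares. With $i=0$ they show that the total mass of $\sigma^*$ is $1+o_\P(1)$. By Cauchy--Schwarz and the case $i=2$, the mass of the sets that use an edge of $G^*\setminus G$ is at most
\[
\Big(|G^*\setminus G|\sum_e\sigma^*(e)^2\Big)^{1/2}=O_\P(\log^{-2}n).\qedhere
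\]
\end{proof}

\begin{lemma}\label{lem:turan}
For every $\gamma\in(0,1)$ there is $c>0$ such that, for large $n$ and $2\le b\le(2-\gamma)\log_2n$,
\[
\P\{G(n,\tfrac12)\text{ has no $b$-clique}\}\le e^{-cn^2/b}.
\]
By symmetry, the same bound holds for independent sets.
\end{lemma}

\begin{proof}
Suppose not, and apply Lemma \ref{lem:pin} with $I=cn^2/b$. Choose $\beta\in(0,1/4)$, depending only on $\gamma$, such that $(1/2-\beta)^{-b/2}\le n^{1-\gamma/3}$. Call $e$ bad if $q_e<1/2-\beta$. A uniform $2b$-subset of $W$ contains on average at most $Ccb/\beta^2$ bad pairs. This is at most $b/4$ for small $c$.

So, with probability at least $1/2$ over $q$, at least half of the $2b$-subsets contain at most $b$ bad pairs. Pick one of these uniformly, and choose in it a $b$-set with no bad pair. The law $\pi$ of this set has $\pi(T)\le2(2b/w)^{|T|}$. Hence
\[
O_i\le2(2b^2/w)^i(1/2-\beta)^{-\binom i2}.
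\]
The terms with $i>12/\gamma$ are at most $n^{-\gamma i/4}$, so $\sum_{i\ge2}O_i\le Cb^4/w^2$. By Lemma \ref{lem:pin}, $G$ has a $b$-clique with positive probability. This is a contradiction.
\end{proof}

The next lemma combines the Laplace transform proof of Janson's inequality \cite{Janson} with an average over the density. Its point is that intersections of size one enter only through $\theta$.

\begin{lemma}\label{lem:janson}
Let $D,D'$ be independent, identically distributed $R$-subsets of a finite set, and let $0<p_0<p_1<1$. Put
\[
\theta=\max_e\P\{e\in D\},\qquad\Delta=\E\big[p_0^{-|D\cap D'|}\one\{|D\cap D'|\ge2\}\big],
\]
where $R\ge2$. A random subset of density $p_1$ contains no set in the support of $D$ with probability at most
\[
\exp\Big(-\min\Big\{\frac{p_1-p_0}{4\theta},\frac{(p_0/p_1)^R}{8\Delta}\Big\}\Big).
\]
\end{lemma}

\begin{proof}
Let $z=1/(4p_1^R\Delta)$ and $Z(x)=z\,\P\{D\subset x\}$. For a random set $x$ of density $p$, put $\Psi(p)=-\log\E_pe^{-Z}$. Let $\langle\cdot\rangle$ denote expectation under the law tilted by $e^{-Z}$. The function $\Psi$ is nonnegative and nondecreasing, and the probability in question is at most $e^{-\Psi(p_1)}$.

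Write $u_e=Z(x\cup\{e\})-Z(x)$. Russo's formula gives $\Psi'(p)\ge\sum_e\langle1-e^{-u_e}\rangle$. If $\Psi(p_1)<(p_1-p_0)/(4\theta)$, this sum is at most $1/(4\theta)$ for some $p\in[p_0,p_1]$. Fix such a $p$. We have
\[
Z(x\cup D)-Z(x)\le\sum_{e\in D}u_e+Z_D(x),\qquad Z_D(x)=z\,\P_{D'}\{|D\cap D'|\ge2,\ D'\setminus D\subset x\}.
\]
Since $Z_D$ is increasing, Harris's inequality gives $\E_D\langle Z_D\rangle\le\E_D\E_pZ_D\le zp_1^R\Delta=1/4$. Therefore
\[
\langle Z\rangle=zp^R\,\E_D\big\langle e^{-(Z(x\cup D)-Z(x))}\big\rangle\ge zp^R\Big(1-\theta\sum_e\langle1-e^{-u_e}\rangle-\frac14\Big)\ge\frac{zp_0^R}2 .
\]
Finally, $\Psi(p_1)\ge\Psi(p)=\log\langle e^Z\rangle\ge\langle Z\rangle$ by Jensen's inequality.
\end{proof}

\begin{lemma}\label{lem:reg}
For $\alpha,\beta\in(0,1)$ there are $M,b$ with the following property. For every graph $G$ on a sufficiently large set of $u$ vertices in $[n]$, there is $F\in\cF_M$ on these vertices with $|F\cap G|\ge(1-\beta)|F|$, such that $G$ has a proper coloring with at most $\sqrt{2|F|}+\alpha u$ classes, each of size at most $b$.
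\end{lemma}

\begin{proof}
Put $b=\lceil5/\alpha\rceil$, and let $\nu$ be small in terms of $\alpha,\beta,b$. Szemer\'edi's regularity lemma \cite{KSim} gives a $\nu$-regular partition with $m$ clusters of equal size $z$, where $1/\nu\le m<M$. Let $F$ be the union of the pairs of clusters of density at least $1-\beta$.

Join two clusters if they form such a pair or an irregular pair. This graph on the clusters has $y\le|F|/z^2+\nu m^2$ edges, so it can be colored with $\sqrt{2y}+1$ colors. With at most $m/b$ additional colors, each class has at most $b$ clusters.

Within a class, all pairs of clusters are regular and have non-edge density at least $\beta$. By the embedding lemma \cite{KSim}, we can remove independent sets with one vertex from each cluster until at most $\alpha z/5$ vertices remain in each. This uses at most $z$ colors per class. Give the remaining and exceptional vertices their own colors. The total number of colors is at most
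\[
z\big(\sqrt{2y}+1+m/b\big)+(\alpha/5+\nu)u\le\sqrt{2|F|}+\alpha u .\qedhere
\]
\end{proof}

The last lemma sharpens the constant in the bound on isolated vertices that \cite{ABBDLO} derives from O'Connell \cite{OC}.

\begin{lemma}\label{lem:iso}
Fix $c\in(0,1)$. Let $1/n\le q\le\log n/n$, $a\in[0,1]$, and $J\subset[n]$. For large $n$, the number $I_J$ of isolated vertices of $G(n,q)$ in $J$ satisfies
\[
\E(1-a)^{I_J}\le\exp\big(-a(1-n^{-c/5})|J|(1-q)^{n-1}\big)+\exp(-n^{1-c/2}).
\]
\end{lemma}

\begin{proof}
Let $v=-\log(1-q)$, and let $Z$ be normal with mean $-v/2$ and variance $v$. Then $\E e^{iZ}=(1-q)^{-\binom i2}$ for integers $i\ge0$. With $x=a(1-q)^{n-1}e^Z$, we get
\[
\E(1-a)^{I_J}=\sum_i\binom{|J|}i(-a)^i(1-q)^{i(n-1)-\binom i2}=\E(1-x)^{|J|}.
\]
Now $(1-x)^{|J|}\le e^{-|J|x}+x^n$, and $\E x^n\le(1-q)^N\le e^{-(n-1)/2}$. Also $\P\{Z<-n^{-c/5}\}\le\exp(-n^{-2c/5}/(8v))$. The sum of these two error terms is at most $\exp(-n^{1-c/2})$.
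\end{proof}

\end{document}
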